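# The full contiguity region of the spiked rectangular model, and its boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of El Alaoui and Jordan that the log-likelihood ratio of the spiked rectangular model is asymptotically normal throughout the paramagnetic phase. The priors need only four moments, and the noise need not be Gaussian. For Gaussian noise we also determine all limit laws at the phase boundary. When the boundary lies below the spectral threshold, there is a critical window of width $N^{-1/2}$. In this window the likelihood ratio converges to a lognormal variable multiplied by a deterministic factor $p\in[0,1]$.

## 1. Setting and results

Let $N\to\infty$ and $M/N\to\alpha\in(0,\infty)$. Let $u\in\mathbb R^N$ and $v\in\mathbb R^M$ be independent, with i.i.d. coordinates from fixed laws $P_u,P_v$ of mean $0$, variance $1$ and finite fourth moment. Put $x=uv^\top/\sqrt N$.

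Under $\mathbb P_\beta$, given $x$, the entries $Y_{ij}$ are independent with laws $\mu_{\sqrt\beta x_{ij}}$. The *channel* $(\mu_\theta)_{\theta\in\mathbb R}$ has jointly measurable densities $\ell_\theta=d\mu_\theta/d\mu_0$, and we assume that, as $\theta\to0$,
$$
\ell_\theta=1+\theta a+\theta^2b+o(\theta^2)\ \text{ in }L^2(\mu_0),\qquad \|a\|=1,\quad J:=\|b\|^2. \tag{1}
$$
The condition $\|a\|=1$ is a normalization: for Fisher information $I=\|a\|^2>0$, replace $\beta$ by $\beta I$ and $J$ by $J/I^2$. The *Gaussian channel* $Y=\sqrt\beta x+W$, with $W$ standard Gaussian, has $J=1/2$. Additive logistic or Student noise and smooth one-bit observations are also allowed.

Write $L=L_\beta=d\mathbb P_\beta/d\mathbb P_0$. Throughout, $g,g'$ are independent standard Gaussians. Let $\psi_u(r)$ be the Kullback–Leibler divergence of the law of $\sqrt r\,u_1+g$ from that of $g$, and define $\psi_v$ likewise. Set
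$$
\phi(\beta)=\sup_{q_v\ge0}\inf_{q_u\ge0}\Big\{\psi_u(\beta q_v)+\alpha\psi_v(\beta q_u)-\frac{\beta q_uq_v}2\Big\},\qquad \beta_c=\sup\{\beta:\phi(\beta)=0\}.
$$
We use Miolane's theorem [M, Theorem 1], predicted in [LKZ]: for the Gaussian channel and priors of finite variance,
$$
N^{-1}\,\mathbb E_\beta\log L\to\phi(\beta). \tag{2}
$$
In particular, $\phi$ is nonnegative and nondecreasing.

### Previous results

El Alaoui and Jordan [EJ] proved that $\log L$ is asymptotically normal for Gaussian noise and priors bounded by $K_u,K_v$, provided $K_u^4K_v^4\alpha\beta^2<1$. They observed that this fails for $\beta>\beta_c$. Their Conjecture 1 asserts normality in the whole interior of $\{\phi=0\}$.

Banerjee and Ma [BM] treated sub-Gaussian priors, with several spikes, below a bound determined by the sub-Gaussian constants. Choo and Lee [CL] recently treated smooth symmetric additive noise and symmetric sub-Gaussian priors, and found the variance in Theorem 1 below. They require the second-moment condition
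$$
\mathbb E\big[e^{\beta\langle x,x'\rangle};\ x,x'\in\Omega_N\big]=O(1), \tag{3}
$$
where $x'$ is an independent copy of $x$ and $\Omega_N$ is a prior event of probability $1-o(1)$. These results do not reach $\beta_c$ in general. For the sparse priors of Section 7, condition (3) covers asymptotically at most half of $(0,\beta_c)$.

Sharp results are known for spherical priors [OMH]. They are also known for the Gaussian spiked Wigner model with bounded priors [EKJ], by an interpolation argument whose obstruction in the rectangular case is explained in [EJ].

### New results

**Theorem 1.** We have $0<\beta_c\le\alpha^{-1/2}$. For every channel satisfying (1), the following hold.

**(a)** If $0<\beta<\beta_c$, then $\log L\Rightarrow\mathcal N(-\sigma^2/2,\sigma^2)$ under $\mathbb P_0$ and $\log L\Rightarrow\mathcal N(\sigma^2/2,\sigma^2)$ under $\mathbb P_\beta$, where
$$
\sigma^2=\sigma^2(\beta)=-\tfrac12\log(1-\alpha\beta^2)+\alpha\beta^2\big(J-\tfrac12\big).
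$$
Thus the two laws are mutually contiguous, and the least sum of the two testing errors tends to $\operatorname{erfc}(\sigma/\sqrt8)$.

**(b)** If $\beta>\beta_c$, then $d_{\rm TV}(\mathbb P_\beta,\mathbb P_0)\to1$.

The Gaussian case of (a) proves Conjecture 1 of [EJ]. (The two signs of the mean are interchanged in the statements of [EJ]; their proof has the signs used here.)

The second theorem concerns the boundary, which the conjecture excludes. Define
$$
p_N(\beta)=\mathbb E_0\min(L_\beta,N)\in[0,1].
$$

**Theorem 2.** Consider the Gaussian channel.

**(a)** Let $\beta_N\to\beta_*\in(0,\alpha^{-1/2})$, let $\sigma=\sigma(\beta_*)$, and let $L^\circ$ be the likelihood ratio for Rademacher priors at $\beta_*$. Then
$$
\mathbb E_0\big|\min(L_{\beta_N},N)-p_N(\beta_N)L^\circ\big|\to0 .
$$
If $p_N(\beta_N)\to p$, then $L_{\beta_N}\Rightarrow p\,e^{\sigma g-\sigma^2/2}$ under $\mathbb P_0$, while under $\mathbb P_{\beta_N}$
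$$
\log L_{\beta_N}\Rightarrow p\,\mathcal N(\log p+\sigma^2/2,\sigma^2)+(1-p)\,\delta_{+\infty}.
$$

**(b)** Suppose $\alpha\beta_c^2<1$. Every $p\in[0,1]$ occurs for some sequence $\beta_N\to\beta_c$. If $p_N(\beta_N)\to p$ and $p_N(\beta_N')\to p'$ with $1>p>p'>0$, then $\beta'_N-\beta_N\asymp N^{-1/2}$.

**(c)** If $\alpha\beta_c^2=1$ and $\beta_N\to\beta_c$, then $d_{\rm TV}(\mathbb P_{\beta_N},\mathbb P_0)\to1$.

The factor $p$ is analogous to the loss of mass in the critical random energy model [BKL]. We do not compute $p$ as a function of the position in the window.

The moment exponent four cannot be lowered.

**Proposition 3.** For the Gaussian channel, suppose the priors have mean $0$ and variance $1$, but $\mathbb E|u_1|^r=\infty$ for some $r<4$. Then $\limsup_N d_{\rm TV}(\mathbb P_\beta,\mathbb P_0)=1$ for every $\beta>0$.

### Method

We restrict the second moment of $L$ to pairs of signals with small overlap. If the posterior overlap were large, a little extra signal would make $\log L$ of order $N$. This is impossible below $\beta_c$.

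Truncation by overlap, followed by small subgraph conditioning [J], was used for sparse factor graphs in [CE+, MSS]. Signed cycles come from [ALR, BM]. Conditioning of the prior appears in [PWBM], and channel universality of the free energy in [LKZ, KXZ]. We prove the versions we need. Apart from textbook facts, the only external inputs are (2) and the singular-value transition [BN].

## 2. Conditioning the prior

We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for Euclidean (Frobenius) products and norms, and $(\cdot,\cdot)$ and $\|\cdot\|$ for those of $L^2$. Entries are indexed by $e=(i,j)$. Constants $C,c>0$ do not depend on $N$, which is taken large.

For independent signals put $Q=\langle x,x'\rangle$. Let $Q_\infty=\sqrt\alpha\,gg'$, so that $\mathbb Ee^{\beta Q_\infty}=(1-\alpha\beta^2)^{-1/2}$ when $\alpha\beta^2<1$. We use two elementary inequalities, valid for all real $z$:
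$$
e^{z-z^2/2}\le1+z+z^2/2, \tag{4}
$$
$$
\mathbb P\big(A\cap\{\log (d\mathbb P/d\widetilde{\mathbb P})\le z\}\big)\le e^z\,\widetilde{\mathbb P}(A). \tag{5}
$$

**Lemma 4.** Fix $0<\bar\beta<\alpha^{-1/2}$. There are $\varepsilon>0$, numbers $1\le B=o(N^{1/4})$, and sets $T_u,T_v$ of probability $1-o(1)$, such that the law $\rho$ of $x$ given $u\in T_u$, $v\in T_v$ has the following properties.

1. Surely $|u_i|,|v_j|\le B$, $\ \max_e|x_e|=o(1)$, $\ |u|^2+|v|^2+|x|^2\le CN$, and $\sum_ex_e^4\le C$.
2. $\mathbb E\exp\big(\bar\beta\min(|Q|,\varepsilon N)\big)\le C$ and $\mathbb Ee^{c|Q|}\le C$.
3. Take a fixed number of independent signals, each drawn from $\rho$ or from the Rademacher prior. Their pairwise inner products converge jointly, in law and in moments, to independent copies of $Q_\infty$.

*Proof.* Choose constants in the following order:

- $\kappa>1$ with $\kappa\bar\beta\sqrt\alpha<1$, and $A>\max(\mathbb Eu_1^4,\mathbb Ev_1^4)$;
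- $\zeta>0$ with $2\sqrt{A\zeta}\le(\kappa-1)/2$;
- $K\ge1$ with $\mathbb E[u_1^4;|u_1|>K]<\zeta$, and likewise for $v_1$;
- $\eta>0$ with $e^{\eta K^2}\le(\kappa+1)/2$.

Finite fourth moments give $1\le B=o(N^{1/4})$ with $N\mathbb P(|u_1|>B)+N\mathbb P(|v_1|>B)\to0$. Set
$$
T_u=\Big\{\max_i|u_i|\le B,\quad \sum_iu_i^4\le AN,\quad \sum_iu_i^4\mathbf 1_{|u_i|>K}\le\zeta N\Big\},
$$
and define $T_v$ with $M$ in place of $N$. These sets have probability $1-o(1)$ and contain all sign vectors. Property 1 is immediate.

For property 2, we allow either signal to be Rademacher. Before conditioning, the variables $\xi_i=u_iu_i'$ are i.i.d. with mean $0$ and variance $1$. For $|t|\le\eta$, inequality (4) and Taylor's theorem give
$$
\exp\big(t\xi_i-\tfrac12t^2\xi_i^2\mathbf 1_{|\xi_i|>K^2}\big)\le1+t\xi_i+\tfrac{\kappa+1}4t^2\xi_i^2 .
$$
If $u,u'\in T_u$, Cauchy–Schwarz gives $\sum_i\xi_i^2\mathbf 1_{|\xi_i|>K^2}\le2\sqrt{A\zeta}\,N$. Hence
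$$
\mathbb E\big[e^{t\langle u,u'\rangle};\ u,u'\in T_u\big]\le e^{\kappa Nt^2/2}\qquad(|t|\le\eta).
$$
Let $S_u=\min(|\langle u,u'\rangle|/\sqrt N,\eta\sqrt N)$, and define $S_v$ using $M$. After conditioning, these variables are independent, and Chernoff's bound gives each of them a tail at most $Ce^{-s^2/(2\kappa)}$. For small enough $\varepsilon$,
$$
\min(|Q|,\varepsilon N)\le\tfrac12\sqrt{M/N}\,(S_u^2+S_v^2).
$$
Indeed, if neither truncation is active this is the AM–GM inequality, and otherwise the right side is at least $cN$. The first bound in property 2 follows. The second follows from the first because $|Q|\le CN$.

Property 3 follows from the multivariate central limit theorem and these exponential moments. ∎

Conditioning changes $\mathbb P_\beta$ by $o(1)$ in total variation, uniformly in $\beta$. So the new likelihood ratio $L^\rho$ satisfies
$$
\mathbb E_\beta|L^\rho/L-1|\le\mathbb E_0|L^\rho-L|=o(1).
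$$
It therefore suffices to prove Theorems 1 and 2 for $\rho$. **In Sections 3–6 the prior is $\rho$ unless stated otherwise, and $F=\log L$.**

We write $\hat x$ for a posterior sample given $Y$, conditionally independent of everything else.

## 3. The free energy

**Lemma 5.**

(a) For the Gaussian channel and bounded $\beta_N$, there are deterministic $f_N$ such that $F=f_N+O_P(\sqrt N)$ under $\mathbb P_{\beta_N}$.

(b) For every channel satisfying (1) and every $\beta>0$, $F/N\to\phi(\beta)$ in $\mathbb P_\beta$-probability.

(c) $0<\beta_c\le\alpha^{-1/2}$.

*Proof.* (a) We may use the unconditioned prior. The function $F$ is convex, with $\nabla F(Y)=\sqrt\beta\,\mathbb E[x\mid Y]$. It is square integrable because $-\beta M/2\le F\le|Y|^2/2$. The Gaussian Poincaré inequality bounds its expected variance in $W$ by $\beta M$.

Let $F^{(i)}$ be obtained by replacing $u_i$ with an independent copy $u_i'$. By convexity and Jensen's inequality,
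$$
\mathbb E(F-F^{(i)})_+^2\le\frac{\beta^2}{N^2}\,\mathbb E\big[(u_i-u_i')^2|v|^2\,\hat u_i^2|\hat v|^2\big]\le C.
$$
The last step is Cauchy–Schwarz, since the posterior sample $(\hat u,\hat v)$ has the prior as its marginal law. The same bound holds for each $v_j$. Efron–Stein now gives $\operatorname{Var}F\le CN$.

(b) The Gaussian case follows from (a) and (2). We transfer it by changing the channel one entry at a time.

Let $\pi$ be a law on $[-\eta,\eta]$ with mean $m$ and second moment $s^2$, and put $\bar\ell=\int\ell_\theta\,\pi(d\theta)=1+d$. By (1), $\|d-ma\|\le Cs^2$. As $\eta\to0$, uniformly in $\pi$,
$$
\int\bar\ell\log\bar\ell\,d\mu_0=\frac{m^2}2+o(s^2),\qquad\int\bar\ell\log^2\bar\ell\,d\mu_0\le Cs^2. \tag{6}
$$
The second bound uses $t\log^2t\le(t-1)^2$. For the first, use $|(1+d)\log(1+d)-d-d^2/2|\le Cd^2\min(1,|d|)$ and
$$
\int d^2\min(1,|d|)\,d\mu_0\le2s^2\int a^2\min(1,|d|)\,d\mu_0+Cs^4=o(s^2).
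$$

Now observe some entries through the given channel and the rest through the Gaussian one. Fix $e$, and let $F_{-e}$ be the log-likelihood ratio of the other entries $Y_{-e}$. Let $\pi$ be the conditional law of $\sqrt\beta x_e$ given $Y_{-e}$. Then $Y_e$ has conditional density $\bar\ell$, and $F=F_{-e}+\log\bar\ell(Y_e)$. For a bounded function $\varphi$ with two bounded derivatives, (6) gives
$$
\mathbb E[\varphi(F/N)\mid Y_{-e}]=\varphi(F_{-e}/N)+\varphi'(F_{-e}/N)\frac{m^2}{2N}+o(s^2/N).
$$
The first two terms do not depend on the channel used at $e$. Changing all entries therefore changes $\mathbb E\varphi(F/N)$ by $o(\mathbb E|x|^2/N)=o(1)$.

(c) Use the Gaussian channel. For small $\beta$, $\mathbb E_\beta L=\mathbb E_0L^2=\mathbb Ee^{\beta Q}\le C$, so $\phi(\beta)=0$ by (b).

If $\alpha\beta^2>1$, the top singular value of $Y/\sqrt N$ converges under $\mathbb P_\beta$ to a limit greater than $1+\sqrt\alpha$ [BN]. Under $\mathbb P_0$, it exceeds any fixed level above $1+\sqrt\alpha$ with probability at most $e^{-cN}$. By (5), $\mathbb P_\beta(F>cN/2)\to1$, so $\phi(\beta)>0$. ∎

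Theorem 1(b) follows, because $\{F>N\phi(\beta)/2\}$ has null probability at most $e^{-N\phi(\beta)/2}$.

## 4. Two estimates on the posterior overlap

With $\varepsilon$ from Lemma 4, define
$$
w(Y)=\mathbb P_\beta\big(|\langle x,\hat x\rangle|\le\varepsilon N\ \big|\ Y\big).
$$

**Lemma 6.** If $\beta=\beta_N\to\beta_*<\bar\beta$, then $\mathbb E_0[L^2w]\to e^{\sigma^2(\beta_*)}$.

*Proof.* Put $\theta_e=\sqrt\beta x_e$ and $\theta'_e=\sqrt\beta x'_e$. Bayes' formula and Fubini give
$$
\mathbb E_0[L^2w]=\mathbb E\Big[\mathbf 1_{|Q|\le\varepsilon N}\prod_e(\ell_{\theta_e},\ell_{\theta_e'})\Big]. \tag{7}
$$
Let $d(\theta)=(a,\ell_\theta-1-\theta a)=O(\theta^2)$. As $\theta,\theta'\to0$, assumption (1) gives
$$
(\ell_\theta,\ell_{\theta'})-1=\theta\theta'+\theta d(\theta')+\theta'd(\theta)+(J+o(1))\theta^2\theta'^2 .
$$
The right side is $\theta\theta'(1+o(1))$. Taking logarithms, the product in (7) equals
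$$
\exp\Big(\beta Q+R+R'+\beta^2\big(J-\tfrac12+o(1)\big)\sum_ex_e^2x_e'^2\Big),
$$
where $R=\sum_e\theta_ed(\theta'_e)$ and $R'=\sum_e\theta'_ed(\theta_e)$. The sum $\sum_ex_e^2x_e'^2$ is bounded by Lemma 4, and tends to $\alpha$ in probability by the law of large numbers.

Given $x'$, write $R=\sqrt{\beta/N}\,u^\top\Delta v$ with $\Delta_e=d(\theta_e')$. Then $|\Delta|\le C$. By (4) and $|u_i|\le B$, uniformly in $y\in\mathbb R^N$,
$$
\mathbb Ee^{\langle y,u\rangle}\le(1+o(1))e^{B^2|y|^2},
$$
and similarly for $v$. To bound the Laplace transform of $R$, we may thus replace $u$, and then $v$, by Gaussian vectors with coordinate variance $2B^2$. For each fixed real $t$, this gives
$$
\mathbb E[e^{tR}\mid x']\le(1+o(1))\det\big(I-4t^2\beta B^4\Delta\Delta^\top/N\big)^{-1/2}=1+o(1).
$$
So $R$ and $R'$ tend to $0$ in probability and have bounded exponential moments of every order.

By Hölder's inequality and Lemma 4(2), the integrand in (7) is uniformly integrable. It converges in law to $\exp(\beta_*Q_\infty+\alpha\beta_*^2(J-\frac12))$, whose mean is $e^{\sigma^2(\beta_*)}$. ∎

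Next, add a second observation $Y'=\sqrt\delta\,x+W'$ with fresh Gaussian noise. Let $F^+$ be the log-likelihood ratio of $(Y,Y')$.

**Lemma 7.** There is $c_0>0$ such that, for all $\beta,\delta>0$,
$$
\mathbb E_\beta[1-w]\le\mathbb P(F^+>c_0\delta N)+5e^{-c_0\delta N}.
$$

*Proof.* Let $\widetilde{\mathbb P}$ be the law of $(Y,\hat x,Y')$ obtained by replacing $Y'$ with pure noise. Then $d\mathbb P/d\widetilde{\mathbb P}=e^{F^+-F}$. Define
$$
A=\{|\langle\hat x,Y'\rangle|>\sqrt\delta\,\varepsilon N/2\},\qquad z=c_0\delta N.
$$
Given $\hat x$, the variable $\langle\hat x,W'\rangle$ is centered Gaussian with variance at most $CN$. For small enough $c_0$, therefore,
$$
\widetilde{\mathbb P}(A)\le2e^{-3z},\qquad\mathbb P\big(A^c,\ |\langle x,\hat x\rangle|>\varepsilon N\big)\le2e^{-3z}.
$$
By (5), $\mathbb P(A,\ F^+-F\le2z)\le2e^{-z}$ and $\mathbb P(F\le-z)\le e^{-z}$. Outside these three exceptional events, $|\langle x,\hat x\rangle|>\varepsilon N$ implies $F^+>z$. ∎

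## 5. Proof of Theorem 1(a)

Let $\tilde a,\tilde b$ be bounded functions with mean $0$ and variance $1$ under $\mu_0$. Regard the entries as edges of the complete bipartite graph $K_{N,M}$. For $k\ge2$, this graph has $n_k\sim(NM)^k/(2k)$ cycles $\omega$ of length $2k$. Define
$$
Z_1=\frac1{\sqrt{NM}}\sum_e\tilde b(Y_e),\qquad Z_k=\frac1{\sqrt{n_k}}\sum_{|\omega|=2k}\ \prod_{e\in\omega}\tilde a(Y_e).
$$

**Lemma 8.** For fixed $D$ and $\beta\ge0$, the vector $Z=(Z_1,\dots,Z_D)$ converges under $\mathbb P_\beta$ to $\mathcal N(m,I_D)$, where
$$
m_1=\sqrt\alpha\,\beta\,(\tilde b,b),\qquad m_k=\frac{\big(\sqrt\alpha\,\beta\,(\tilde a,a)^2\big)^k}{\sqrt{2k}}\quad(k\ge2).
$$

*Proof.* Condition on $x$. Write $\tilde a(Y_e)=\nu_e+\xi_e$, where $\xi_e$ is centered and $\nu_e=\sqrt\beta x_e((\tilde a,a)+o(1))$ uniformly in $e$. Center $\tilde b(Y_e)$ in the same way. The centered variables are bounded, independent across edges, and have variances $1+o(1)$. Expand each product into three kinds of terms.

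*Terms with no centered factor.* The conditional mean of $Z_1$ is
$$
(NM)^{-1/2}\Big[\sqrt\beta\,(\tilde b,a)\sum_ex_e+\beta\big((\tilde b,b)+o(1)\big)|x|^2\Big].
$$
This tends to $m_1$ in probability, since $\sum_ex_e=O_P(\sqrt N)$ and $|x|^2/M\to1$.

Give each vertex its weight $z=u_i$ or $z=v_j$. Then $\prod_{e\in\omega}x_e$ is $N^{-k}$ times the product of $z^2$ over the vertices of $\omega$. Since $\sum z^4\le CN$, tuples with repeated vertices are negligible, and $\sum_\omega\prod_{e\in\omega}x_e=(1+o_P(1))M^k/(2k)$. This yields $m_k$.

*Mixed terms.* These sum to $n_k^{-1/2}\sum_Sc_S\prod_{e\in S}\xi_e$. Here $S$ ranges over the nonempty proper edge subsets of $2k$-cycles, and
$$
c_S=\sum_{\omega\supset S}\ \prod_{e\in\omega\setminus S}\nu_e .
$$
Suppose $S$ has $s$ edges and consists of $r\ge1$ paths. It has $s+r$ vertices, so completing it to a cycle uses $2k-s-r$ further vertices. Summing their squared weights gives
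$$
|c_S|\le CN^{-(2k-s)/2}N^{2k-s-r}\prod_{\text{endpoints of }S}|z|.
$$
For given $s$ and $r$, it follows that $\sum_Sc_S^2\le CN^{2k-s-2r}N^{s+r}\le CN^{2k-1}$. Products over distinct sets $S$ are orthogonal, so the mixed terms have total second moment $O(1/N)$.

*Fully centered terms.* We use the method of moments, regarding a single edge in $Z_1$ as a cycle on two vertices. A joint moment is a sum over tuples of cycles. Its normalization has order $N^{-V/2}$, where $V$ counts vertices with multiplicity.

In a nonzero term, every edge used lies in at least two cycles, and hence so does every vertex used. Tuples using fewer than $V/2$ vertices contribute $o(1)$. In the remaining tuples, every vertex lies in exactly two cycles. Two cycles meeting at a vertex must then have the same edges there, so by connectedness they coincide.

Thus only vertex-disjoint identical pairs contribute. They give Wick's formula for independent standard Gaussians, uniformly in $x$. ∎

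Now fix $0<\beta<\beta_c$. Choose $\bar\beta\in(\beta,\alpha^{-1/2})$ and $\delta>0$ with $\beta+\delta<\beta_c$. The pair $(Y,Y')$ is an observation of strength $\beta+\delta$ through the channel
$$
\theta\mapsto\mu_{\sqrt t\,\theta}\otimes\mathcal N(\sqrt{1-t}\,\theta,1),\qquad t=\beta/(\beta+\delta),
$$
which satisfies (1). By Lemma 5, $F^+/N\to0$ in probability. Lemma 7 then gives
$$
\mathbb E_0|L-Lw|=\mathbb E_\beta[1-w]\to0. \tag{8}
$$

Let $\Lambda(z)=e^{\langle m,z\rangle-|m|^2/2}$, $\Lambda_K=\min(\Lambda,K)$, and $G\sim\mathcal N(0,I_D)$. By (8) and Lemma 8,
$$
\mathbb E_0[Lw\,\Lambda_K(Z)]=\mathbb E_\beta\Lambda_K(Z)+o(1)\to\mathbb E[\Lambda(G)\Lambda_K(G)].
$$
Expanding the square, and using Lemma 6 and Lemma 8 under the null, we obtain
$$
\lim_N\mathbb E_0\big(Lw-\Lambda_K(Z)\big)^2=e^{\sigma^2}-e^{|m|^2}+\mathbb E\big(\Lambda(G)-\Lambda_K(G)\big)^2. \tag{9}
$$
Choose $\tilde a$ close to $a$ and $\tilde b$ close to $b/\|b\|$ in $L^2$, with $\tilde b$ arbitrary if $b=0$. For large $D$, the number $|m|^2$ is then arbitrarily close to
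$$
\alpha\beta^2J+\sum_{k\ge2}\frac{(\alpha\beta^2)^k}{2k}=\sigma^2 .
$$
Taking $K$ large makes (9) arbitrarily small. Together with (8), this proves $L\Rightarrow e^{\sigma g-\sigma^2/2}$ under $\mathbb P_0$. Le Cam's lemmas and the Neyman–Pearson lemma give the remaining assertions. ∎

## 6. Proof of Theorem 2

In this section $Y=\sqrt\beta x+W$. In Steps 1–4, $\beta=\beta_N\to\beta_*$ with $0<\beta_*<\bar\beta<\alpha^{-1/2}$. Put $q=\mathbb E_\beta w$.

By sufficiency, $F^+$ has the law of $\log L_{\beta+\delta}$ under $\mathbb P_{\beta+\delta}$. Comparing Gaussian shifts given $x$ also shows that
$$
d_{\rm TV}(\mathbb P_{\beta+\delta},\mathbb P_\beta)\le C\delta\sqrt N. \tag{10}
$$

### Step 1. Small overlap is equivalent to a small likelihood ratio

**Lemma 9.** For all $z>0$,
$$
\mathbb E_\beta|w-\mathbf 1_{F\le z}|\le C\big(e^{-z}+z/\sqrt N\big).
$$

*Proof.* Lemma 6 gives $\mathbb E_\beta[w;F>z]\le e^{-z}\,\mathbb E_0[L^2w]\le Ce^{-z}$.

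Take $\delta=2z/(c_0N)$ and $A=\{L_{\beta+\delta}>e^{2z}\}$, so that $\mathbb P_0(A)\le e^{-2z}$. Applying Lemma 7, (10) and (5) in turn,
$$
1-q\le\mathbb P_{\beta+\delta}(A)+5e^{-2z}\le\mathbb P_\beta(F>z)+Cz/\sqrt N+6e^{-z}.
$$
Insert both bounds into the identity
$$
\mathbb E_\beta|w-\mathbf 1_{F\le z}|=\mathbb P_\beta(F\le z)-q+2\,\mathbb E_\beta[w;F>z].\qquad∎
$$

Set $f=Lw\mathbf 1_{F\le\log N}$. We have $\mathbf 1_{F\le\log N}\le\min(1,N/L)\le\mathbf 1_{F\le2\log N}+1/N$. Lemma 9 therefore yields
$$
\mathbb E_0|\min(L,N)-f|\to0,\qquad p_N(\beta)-q\to0. \tag{11}
$$
We will show that $f-qL^\circ\to0$ in $L^2(\mathbb P_0)$.

### Step 2. Polynomials of the data are close to polynomials of the noise

**Lemma 10.** Let $\chi$ be continuous and of polynomial growth. The operator on $L^2(\rho)$ with kernel $k(x,x')=\chi(\langle x,x'\rangle)-\mathbb E\chi(Q_\infty)$ has norm $o(1)$.

*Proof.* The operator is symmetric, so the fourth power of its norm is at most the trace of its fourth power. This trace is
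$$
\mathbb E\big[k(x^1,x^2)k(x^2,x^3)k(x^3,x^4)k(x^4,x^1)\big]
$$
for independent $x^1,\dots,x^4\sim\rho$. It tends to zero by Lemma 4(3). ∎

For a scalar- or vector-valued polynomial $V$ on $\mathbb R^{N\times M}$, write
$$
\|V\|^2=\mathbb E|V(W)|^2,\qquad\mathcal SV(y)=\mathbb E_xV(y+\sqrt\beta x).
$$

**Lemma 11.** Fix $D$. On polynomials of degree at most $D$, the operator $\mathcal S$ is invertible, and $\mathcal S$ and $\mathcal S^{-1}$ have norms bounded in $N$. Uniformly over such polynomials,
$$
\mathbb E|V(Y)-\mathcal SV(W)|^2\le o(1)\|V\|^2.
$$

*Proof.* Let $\Phi_j$ send a tensor $A$ to the function $x\mapsto\langle A,x^{\otimes j}\rangle$ in $L^2(\rho)$. The operator $\Phi_j\Phi_j^*$ has kernel $\langle x,x'\rangle^j$. By Lemma 10, it is bounded, and its compression to mean-zero functions has norm $o(1)$. Hence
$$
\mathbb E\langle A,x^{\otimes j}\rangle^2\le C_j|A|^2,\qquad\operatorname{Var}\langle A,x^{\otimes j}\rangle\le o(1)|A|^2. \tag{12}
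$$
Apply (12), given $W$, to each coordinate of the Taylor expansion
$$
V(Y)=\sum_{j\le D}\frac{\beta^{j/2}}{j!}\langle\nabla^jV(W),x^{\otimes j}\rangle.
$$
The Hermite expansion gives $\|\nabla^jV\|^2\le D^j\|V\|^2$. This proves the approximation and the bound on $\mathcal S$. Finally, $I-\mathcal S$ lowers degree, so $\mathcal S^{-1}=\sum_{j=0}^D(I-\mathcal S)^j$. ∎

### Step 3. The noise alone does not predict whether the overlap is small

**Lemma 12.** Let $h(W)=\mathbb E[w(Y)\mid W]$. Then $\mathbb E(h-q)^2\to0$.

*Proof.* Fix $\gamma>0$ and a smooth function $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put
$$
H(W)=\mathbb E\big[\chi\big(F(Y)/(\gamma\sqrt N)\big)\ \big|\ W\big].
$$
By Lemma 9, $\mathbb E|H-h|\le C\gamma+o(1)$. Both functions take values in $[0,1]$ and $\mathbb Eh=q$. So it suffices to prove $\operatorname{Var}H\to0$ for each fixed $\gamma$.

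Write $\bar x(Y)=\mathbb E[x\mid Y]$. Then
$$
\nabla H(W)=N^{-1/2}\,\mathbb E[A(Y)\bar x(Y)\mid W]
$$
for a scalar function $A$ with $|A|\le C/\gamma$. In particular $\|\nabla H\|\le C/\gamma$.

Let $V$ be an $\mathbb R^{N\times M}$-valued polynomial of degree at most $D$ with $\|V\|\le1$, and set $U=\mathcal S^{-1}V$. Lemma 11 gives $\mathbb E|U(Y)-V(W)|^2=o(1)$. Since $|x|,|\bar x|\le C\sqrt N$,
$$
\begin{aligned}
\mathbb E\langle\nabla H(W),V(W)\rangle
&=N^{-1/2}\,\mathbb E[A(Y)\langle\bar x(Y),U(Y)\rangle]+o(1)\\
&=N^{-1/2}\,\mathbb E[A(Y)\langle x,U(Y)\rangle]+o(1)\\
&=N^{-1/2}\,\mathbb E[A(Y)\langle x,V(W)\rangle]+o(1)=o(1).
\end{aligned}
$$
The last step uses $\mathbb E\langle x,V(W)\rangle^2\le C$, from (12).

The estimate is uniform in $V$. Hence the projection of $\nabla H$ onto Hermite degrees at most $D$ tends to zero. Writing subscripts for Hermite components,
$$
\operatorname{Var}H=\sum_{k\ge1}\frac{\|(\nabla H)_{k-1}\|^2}{k}\le o(1)+\frac C{\gamma^2D}.
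$$
Let $N\to\infty$ and then $D\to\infty$. ∎

### Step 4. Proof of (a)

*The second moment of $f$.* Since $w^2\le w$, a Gaussian change of variables gives
$$
\mathbb E_0f^2\le\mathbb E_0[L^2w\mathbf 1_{F\le\log N}]
=\mathbb E\Big[e^{\beta Q}\mathbf 1_{|Q|\le\varepsilon N}\,\mathbf 1\{F(W+\sqrt\beta x+\sqrt\beta x')\le\log N\}\Big].
$$
Put $Y=W+\sqrt\beta x$ and $\widetilde Y=W+\sqrt\beta x'$. By convexity,
$$
F(Y)\le F(Y+\sqrt\beta x')-\beta\langle\bar x(Y),x'\rangle,
$$
and Jensen's inequality gives $\mathbb E\langle\bar x(Y),x'\rangle^2\le\mathbb EQ^2\le C$. The same holds with $x$ and $x'$ interchanged. So, outside an event of probability $o(1)$, the last indicator is at most
$$
\mathbf 1_{F(Y)\le2\log N}\,\mathbf 1_{F(\widetilde Y)\le2\log N}.
$$
The weight $e^{\beta Q}\mathbf 1_{|Q|\le\varepsilon N}$ is uniformly integrable. Lemma 9 therefore gives
$$
\mathbb E_0f^2\le\mathbb E\big[e^{\beta Q}\mathbf 1_{|Q|\le\varepsilon N}\,w(Y)w(\widetilde Y)\big]+o(1).
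$$
Replace the weight by $\chi_K(Q)=\min(e^{\beta_*Q},K)$. The error vanishes as $N\to\infty$ and then $K\to\infty$. For fixed $W$, apply Lemma 10 to the function $x\mapsto w(W+\sqrt\beta x)$. The expectation becomes $\mathbb E\chi_K(Q_\infty)\,\mathbb Eh^2+o(1)$. By Lemma 12,
$$
\mathbb E_0f^2\le q^2e^{\sigma^2}+o(1). \tag{13}
$$

*Comparison with $L^\circ$.* Two applications of $\cosh t\le e^{t^2/2}$ give
$$
\|L^\circ\|^2\le(1-\beta_*^2M/N)^{-1/2}=e^{\sigma^2}+o(1). \tag{14}
$$
This holds for every $\beta_*<\alpha^{-1/2}$. As in Lemma 5(c), Rademacher priors therefore have threshold $\alpha^{-1/2}$. Theorem 1 gives $L^\circ\Rightarrow e^{\sigma g-\sigma^2/2}$ under $\mathbb P_0$.

Let $V_D$ be the projection of $L^\circ$ onto Hermite degrees at most $D$. The degree-$j$ components of $e^{\langle s,W\rangle-|s|^2/2}$ and $e^{\langle t,W\rangle-|t|^2/2}$ have inner product $\langle s,t\rangle^j/j!$. By Lemma 4(3), both $\|V_D\|^2$ and $\mathbb E_\beta V_D$ converge to
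$$
e_D=\sum_{j\le D}\frac{\beta_*^j\,\mathbb EQ_\infty^j}{j!},
$$
and $e_D\uparrow e^{\sigma^2}$ as $D\to\infty$. Lemmas 9, 11 and 12 give
$$
\begin{aligned}
\mathbb E_0[fV_D]&=\mathbb E[w(Y)\mathbf 1_{F\le\log N}V_D(Y)]\\
&=\mathbb E[h(W)\,\mathcal SV_D(W)]+o(1)=qe_D+o(1).
\end{aligned}
$$
Combining this with (13) and (14),
$$
\|f-qV_D\|^2\le e^{\sigma^2}-e_D+o(1),\qquad\|L^\circ-V_D\|^2\le e^{\sigma^2}-e_D+o(1).
$$
Thus $\|f-qL^\circ\|\to0$. With (11), this proves the first assertion of (a).

Since $\mathbb P_0(L>N)\le1/N$, the null limit follows. For continuous compactly supported $\varphi$, we have $\mathbb E_\beta\varphi(F)=\mathbb E_0[L\varphi(\log L)]$. Hence the law of $F$ under $\mathbb P_\beta$ converges vaguely to $p\,\mathcal N(\log p+\sigma^2/2,\sigma^2)$, read as zero when $p=0$. By (5), no mass escapes to $-\infty$. This completes (a).

### Step 5. Proof of (b) and (c)

For $0\le s\le1$, the map $Y\mapsto\sqrt s\,Y+\sqrt{1-s}\,W'$ preserves $\mathbb P_0$ and sends $\mathbb P_\beta$ to $\mathbb P_{s\beta}$. By Jensen's inequality, $\mathbb E_0\min(L_\beta,K)$ is nonincreasing in $\beta$ for every $K$.

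Taking $K=1$ shows that $d_{\rm TV}(\mathbb P_\beta,\mathbb P_0)$ is nondecreasing in $\beta$. Part (c) follows from Theorem 1(a), because $\sigma(\beta)\to\infty$ as $\alpha\beta^2\uparrow1$.

For (b), the function $p_N$ is continuous and nonincreasing. It tends to $1$ at each $\beta<\beta_c$ by Theorem 1, and to $0$ at each $\beta>\beta_c$ by Lemma 5. Choose $\eta_N\downarrow0$ slowly enough that $p_N(\beta_c-\eta_N)\to1$ and $p_N(\beta_c+\eta_N)\to0$. The intermediate value theorem then produces every limit $p\in[0,1]$.

Now let $\beta_N,\beta'_N$ be as in (b). By monotonicity, both tend to $\beta_c$, and $\delta=\beta'_N-\beta_N$ is eventually positive. By (10),
$$
p-p'-o(1)\le C\delta\sqrt N,
$$
which is the lower bound.

Suppose $\delta\sqrt N\to\infty$ along a subsequence. Lemma 7 and (11) give
$$
\mathbb P_{\beta_N'}(\log L_{\beta'_N}>c_0\delta N)\ge1-p-o(1).
$$
By Lemma 5(a), $\log L_{\beta'_N}$ fluctuates by $O_P(\sqrt N)=o_P(\delta N)$. It therefore exceeds $c_0\delta N/2$ with probability tending to one. Then $p_N(\beta'_N)=\mathbb E_{\beta'_N}\min(1,N/L_{\beta'_N})\to0$, contradicting $p'>0$. ∎

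## 7. Sharpness and an example

**Proof of Proposition 3.** Choose $s\in(r,4)$. Since $\mathbb E|u_1|^r=\infty$, the function $t^s\mathbb P(|u_1|>t)$ is unbounded. So, along a subsequence, $\max_i|u_i|>N^{1/s}$ with probability tending to one. The corresponding row of $Y$ has squared norm
$$
M+(\alpha\beta+o_P(1))u_i^2+O_P(\sqrt N+|u_i|).
$$
This exceeds $M+\sqrt N\log N$ with probability tending to one. Under $\mathbb P_0$, a chi-square tail bound shows that with probability tending to one no row does. ∎

**Sparse priors.** Take Gaussian noise, $M=N$, and
$$
P_u=P_v=(1-\tau)\delta_0+\tfrac\tau2\big(\delta_{1/\sqrt\tau}+\delta_{-1/\sqrt\tau}\big).
$$
Let $\lambda=\log(1/\tau)$. The entropy of the prior is $\mathsf H\sim\tau\lambda$ as $\tau\to0$.

The theorem of [EJ] covers $\beta<\tau^2$. For any choice of $\Omega_N$, the diagonal pairs $(u,v)=(u',v')$ contribute at least $e^{N(\beta-2\mathsf H-o(1))}$ to (3). So (3) requires $\beta\le2\mathsf H$. In contrast,
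$$
\beta_c=(4+o(1))\,\mathsf H\qquad(\tau\to0).
$$

For the upper bound, $\mathbb E_\beta\log L=\beta N/2-I(x;Y)\ge N(\beta/2-2\mathsf H)$, where $I(x;Y)$ is the mutual information.

For the lower bound, the scalar likelihood ratio defining $\psi_u(\tau s)$ is $1-\tau+\tau e^{-s/2}\cosh(\sqrt s\,y)$. We have
$$
\psi_u(\tau s)\le\tau^2(\cosh s-1),\qquad\psi_u(\tau s)\le\tau\big[(s/2-\lambda)_++\sqrt s+1\big].
$$
The first bound is the chi-square divergence. For the second, the contribution of $u_1=0$ is nonpositive by Jensen's inequality. When $u_1\ne0$, the likelihood ratio is at most $1+\tau e^{s/2+\sqrt s|g|}$.

Use the first bound for $s\le\lambda/2$ and the second for $s>\lambda/2$. Since $(s/2-\lambda)_+\le s^2/(16\lambda)$, we get $\psi_u(r)\le(1+o(1))r^2/(16\tau\lambda)$ uniformly in $r$. Taking $q_u=q_v$ in the formula for $\phi$ gives $\phi(\beta)=0$ for $\beta\le(4-o(1))\tau\lambda$.

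For small $\tau$, Theorem 1 therefore covers asymptotically at least twice the range allowed by (3). Also $\beta_c<1$, so the critical window of Theorem 2(b) occurs for these priors.
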